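\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dnu}{\,\mathrm{d}\nu}
\title{Disentanglement via maximal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carbery, H\"anninen and Valdimarsson showed that an estimate for a weighted
geometric mean of linear operators can be disentangled into linked weighted
estimates for the individual operators. We give a short, self-contained proof
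of their two main theorems, for positive operators on $p$-convex lattices and
for general operators on spaces of Rademacher-type $r$.

The weights are read off from a family of functions which is maximal subject
to one numerical inequality. For general operators we need no minimax theory,
compactness or stable random variables, and we obtain explicit constants and
a weak-type estimate at the excluded endpoint. For positive operators, one
limit in Hilbert space gives the exact constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CHV1,CHV2}, Carbery, H\"anninen and Valdimarsson developed a duality
theory for inequalities of the form
\begin{equation}\label{hyp}
\int_X \prod_{j=1}^d |T_jf_j|^{p_j\theta_j}\dmu
\leq B\prod_{j=1}^d \|f_j\|_{\cy_j}^{p_j\theta_j}
\qquad\text{for all } f_j\in\cy_j .
\end{equation}
Here and throughout, $(X,\mu)$ is a $\sigma$-finite measure space, the numbers
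$\theta_j>0$ have sum $1$, and $T_j$ is a linear map from a real or complex
quasi-normed space $\cy_j$ to the space $\cm(X)$ of measurable functions.
H\"older's inequality produces such an estimate whenever each $T_j$ is bounded
into a weighted space $L^{p_j}(\phi_j\dmu)$ and
\begin{equation}\label{link}
\prod_{j=1}^d\phi_j^{\theta_j}\geq 1\qquad\text{a.e.}
\end{equation}
Their \emph{disentanglement} theorems say that, under geometric conditions on
the spaces $\cy_j$, every estimate \eqref{hyp} arises in this way. Our purpose
is to prove these theorems directly.

Three definitions are needed. A family of measurable functions
{\bf saturates} $X$ if every set on which each member vanishes a.e.\ is null,
and an operator saturates $X$ if its range does. For $1\leq p<\infty$, a normed
lattice $\cy$ is {\bf $p$-convex}, with constant $C_p(\cy)$, if
\[
\Big\|\Big(\sum_k|f_k|^p\Big)^{1/p}\Big\|_{\cy}
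\leq C_p(\cy)\Big(\sum_k\|f_k\|_{\cy}^p\Big)^{1/p}
\]
for all finite sequences $(f_k)$. For $0<r\leq2$, a quasi-normed space $\cy$ has
{\bf Rademacher-type $r$}, with constant $R_r(\cy)$, if
\[
\be\Big\|\sum_k\epsilon_kf_k\Big\|_{\cy}^r\leq R_r(\cy)^r\sum_k\|f_k\|_{\cy}^r
\]
for all finite sequences $(f_k)$, where the $\epsilon_k$ are independent uniform
random signs.

The two main results of \cite{CHV2} are as follows.\footnote{We use the
numbering of the arXiv version. We assume throughout that $\mu\neq0$ and $B>0$.
If $B=0$ then saturation forces $\mu=0$, and there is nothing to prove.}

\begin{thm}[Positive operators, {\cite[Theorem 3.2]{CHV2}}]\label{positive}
For each $j$, let $1\leq p_j<\infty$, let $\cy_j$ be a $p_j$-convex normed
lattice, and let $T_j$ be positive and saturating. If \eqref{hyp} holds for
nonnegative $f_j$, then there are measurable $\phi_j:X\to[0,\infty)$ satisfying
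\eqref{link} and
\begin{equation}\label{conc_pos}
\int_X|T_jf|^{p_j}\phi_j\dmu\leq B\,\big(C_{p_j}(\cy_j)\|f\|_{\cy_j}\big)^{p_j}
\qquad\text{for all $j$ and all } f\in\cy_j .
\end{equation}
\end{thm}

\begin{thm}[General linear operators, {\cite[Theorem 4.3]{CHV2}}]\label{general}
For each $j$, let $\cy_j$ be a quasi-normed space of Rademacher-type $r_j$,
where either $0<p_j<r_j\leq2$ or $p_j=r_j=2$, and let $T_j$ be saturating. If
\eqref{hyp} holds, then there are measurable $\phi_j:X\to[0,\infty)$ satisfying
\eqref{link} and
\begin{equation}\label{conc_gen}
\int_X|T_jf|^{p_j}\phi_j\dmu\leq
3^d\kappa_j\,B\,\big(R_{r_j}(\cy_j)\|f\|_{\cy_j}\big)^{p_j}
\qquad\text{for all $j$ and all } f\in\cy_j .
\end{equation}
Here $\kappa_j=2$ if $p_j=2$, and $\kappa_j=d+2+8/(r_j-p_j)$ otherwise.
\end{thm}

In \cite{CHV2} the factor $3^d\kappa_j$ appears as an unspecified constant
depending on the exponents. The results stated there for Lebesgue spaces
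follow because $L^r$ is $p$-convex with constant $1$ for $1\leq p\leq r$, and
has Rademacher-type $\min\{r,2\}$ for $r<\infty$; see also Remark~\ref{small_p}.

\subsection{Earlier proofs}
In \cite{CHV2} both theorems are reduced to a disentanglement theorem for convex
families of functions (Theorem~\ref{basic} below). For general operators with
some $p_j<2$, the reduction uses $p$-stable random variables and Pisier's theorem
\cite{Pis74} that Rademacher-type $r$ implies stable type $p<r$.

The theorem on convex families was first proved in \cite{CHV1}, by minimax
theory and the Yosida--Hewitt theory of finitely additive measures. The simplest
earlier proof that we know, and the closest to ours, is the variational one
given by the same authors in \cite{CHV3}. If $(U_j)$ maximises
$\int\prod_jU_j^{\theta_j}\dmu$ over the families, the first variation
suggests the weights
\[
\phi_j=U_j^{-1}\prod_{i=1}^dU_i^{\theta_i}.
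\]
However, a maximiser need not exist, and when it does it may vanish on a set of
positive measure. For this reason \cite{CHV3} first strengthens the saturation
hypothesis, then solves a problem for finite families with an auxiliary
exponent $q<1$, and finally removes both restrictions by weak compactness and
the finite intersection property.

\subsection{Maximal families in place of maximisers}
We keep this form of the weights, but do not maximise the integral. We attach a
cost to each family of functions, and enlarge the family for as long as the
integral, plus a bonus for the size of the supports, covers the cost. A family
which cannot be enlarged exists by Zorn's lemma. The bonus gives it full
support, and its maximality bounds the effect of adding one more function.

This bound holds for perturbations of every size. Infinitesimal ones give the
strong-type estimates in Theorem~\ref{positive} and in the case $p_j=2$ of
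Theorem~\ref{general}. Finite ones give a weak-type estimate with exponent
$r_j$, and hence the case $p_j<r_j$. We can therefore work with square functions
for all $p_j\leq2$, which is why stable random variables are not needed.

Several ingredients are borrowed. Perturbation arguments for factorisation
theorems occur in Gillespie \cite{Gil} and Pisier \cite{Pis86}, and were brought
to the present problem in \cite{CHV3}. Exhaustion by a maximal family, and the
route to strong-type bounds through weak-type ones, are familiar from the linear
theory of Nikishin \cite{Nik}, Maurey \cite{Mau} and Pisier \cite{Pis86}.
Replacing a maximiser by a maximal element for an ordering is the idea behind
the Bishop--Phelps and Ekeland principles \cite{BP,Ek}. The elementary
vector-valued estimates which feed into our argument are adapted from
\cite[Lemma 3.3 and Theorem 4.1]{CHV2}, and the use of square roots of weights
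in Section~\ref{sec:positive} comes from \cite{CHV3}. Our contribution is the
selection in Proposition~\ref{maximal} and its direct application to both
theorems. None of the results just cited is assumed.

\subsection{Structure of the paper}
Section~\ref{sec:maximal} constructs the maximal family.
Sections~\ref{sec:positive} and~\ref{sec:general}, which are independent of
each other, prove Theorems~\ref{positive} and~\ref{general} respectively.
Section~\ref{sec:lq} records the consequences for $L^q$-norms.

\section{Maximal families}\label{sec:maximal}

For $1\leq j\leq d$, let $\cg_j$ be a saturating family of nonnegative
measurable functions, and fix exponents $\alpha_j>0$ and $0<\rho_j\leq1$. We
consider tuples $\beta=(\beta_j)$ of coefficients $\beta_j:\cg_j\to[0,\infty)$,
ordered pointwise, and define their {\bf cost} by
\[
c(\beta)=\sum_{j=1}^d\theta_jc_j,\qquad
c_j=\sum_{g\in\cg_j}\beta_j(g)^{\rho_j}.
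\]
If $c(\beta)<\infty$ then $\beta$ has countable support, and we put
\[
U_j=\sum_{g\in\cg_j}\beta_j(g)\,g,\qquad
I(\beta)=\int_X\prod_{j=1}^dU_j^{\alpha_j}\dmu,
\]
with the convention $0\cdot\infty=0$.

\begin{prop}[Maximal family]\label{maximal}
Suppose that
\begin{equation}\label{growth}
I(\beta)\leq1+c(\beta)
\end{equation}
for all finitely supported $\beta$, and let $K>1$. Then there is a $\beta$ of
finite cost such that $0<U_j<\infty$ a.e.\ for all $j$, and such that the measure
$\mathrm{d}\nu=\prod_iU_i^{\alpha_i}\dmu$ satisfies $\nu(X)\leq(K+d)/(K-1)$ and
\begin{equation}\label{key}
\int_X\Big[\Big(1+\frac{tg}{U_j}\Big)^{\alpha_j}-1\Big]\dnu
\leq K\theta_j\,t^{\rho_j}
\qquad\text{for all $j$, all $g\in\cg_j$ and all $t>0$.}
\end{equation}
In particular, for those $j$ with $\rho_j=1$ and $\alpha_j=\theta_j$,
\begin{equation}\label{key0}
\int_X\frac{g}{U_j}\dnu\leq K\qquad\text{for all } g\in\cg_j .
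\end{equation}
\end{prop}

\begin{proof}
By monotone convergence, \eqref{growth} holds for every $\beta$ of finite cost.
Fix a probability measure $P$ with the same null sets as $\mu$, and set
\[
J(\beta)=I(\beta)+\sum_{j=1}^dP(U_j>0).
\]
This is a nondecreasing function of $\beta$. Call $\beta$ \emph{admissible} if it
has finite cost and
\[
Kc(\beta)\leq J(\beta).
\]
The zero tuple is admissible. Since $J\leq1+c+d$, every admissible $\beta$
satisfies
\begin{equation}\label{bounded}
c(\beta)\leq\frac{d+1}{K-1}\qquad\text{and}\qquad I(\beta)\leq\frac{K+d}{K-1}.
\end{equation}
Let $\beta^*$ be the pointwise supremum of a nonempty chain of admissible
tuples. Since the chain is totally ordered, each finite partial sum of
$c(\beta^*)$ is the supremum of the corresponding sums along it. Hence
$c(\beta^*)=\sup c(\beta)$, which is finite by \eqref{bounded}, and
$Kc(\beta^*)\leq\sup J(\beta)\leq J(\beta^*)$. So $\beta^*$ is admissible, and
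Zorn's lemma provides a maximal admissible $\beta$.

Given $j$, $g\in\cg_j$ and $t>0$, form $\beta'$ by adding $t$ to $\beta_j(g)$.
This replaces $U_j$ by $U_j+tg$ and, as $\rho_j\leq1$, raises the cost by at most
$\theta_jt^{\rho_j}$. Since $\beta$ is admissible and $\beta'$ is not,
\[
J(\beta')<Kc(\beta')\leq Kc(\beta)+K\theta_jt^{\rho_j}
\leq J(\beta)+K\theta_jt^{\rho_j}.
\]
That is,
\begin{equation}\label{increment}
\big[I(\beta')-I(\beta)\big]+P(U_j=0,\ g>0)<K\theta_jt^{\rho_j}.
\end{equation}
Both terms on the left are nonnegative, and the second does not depend on $t$.
Letting $t\to0$, we see that every $g\in\cg_j$ vanishes a.e.\ on $\{U_j=0\}$. By
saturation, $U_j>0$ a.e.\ for all $j$. As $I(\beta)<\infty$, each $U_j$ is then
also finite a.e.

Now $\nu(X)=I(\beta)$ is bounded by \eqref{bounded}, and the bracket in
\eqref{increment} is the left-hand side of \eqref{key}. For \eqref{key0}, divide
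\eqref{key} by $\theta_jt$ and apply Fatou's lemma as $t\to0$.
\end{proof}

\section{Positive operators and $p$-convexity}\label{sec:positive}

We begin with the statement for families of functions.

\begin{thm}[Convex families, {\cite[Theorem 2.2]{CHV2}}]\label{basic}
Let $\cg_1,\dots,\cg_d$ be saturating families of nonnegative measurable
functions. Suppose that $\int_X\prod_jg_j^{\theta_j}\dmu\leq B$ whenever each
$g_j$ lies in the convex hull of $\cg_j$. Then there are measurable
$\phi_j:X\to[0,\infty)$ satisfying \eqref{link} and $\int_Xg\phi_j\dmu\leq B$
for all $j$ and all $g\in\cg_j$.
\end{thm}

\begin{proof}
Rescale $\mu$ so that $B=1$, and take $\alpha_j=\theta_j$ and $\rho_j=1$. For
finitely supported $\beta$, homogeneity and the arithmetic--geometric mean
inequality give $I(\beta)\leq\prod_jc_j^{\theta_j}\leq c(\beta)$. Thus
Proposition~\ref{maximal} applies for every $K>1$. By \eqref{key0}, the weights
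$\phi_j=U_j^{-1}\prod_iU_i^{\theta_i}$ satisfy
\begin{equation}\label{almost}
\prod_{j=1}^d\phi_j^{\theta_j}\geq1\quad\text{a.e.},\qquad
\int_Xg\phi_j\dmu\leq K\quad\text{for all $j$ and all } g\in\cg_j .
\end{equation}

It remains to reach $K=1$. For $1<K\leq2$, let $D_K$ be the set of tuples
$(\psi_j)$ of nonnegative measurable functions for which $\phi_j=\psi_j^2$
satisfy \eqref{almost}. Fix the $\beta$ and $U_j$ obtained for $K=2$. Every
member of $D_K$ satisfies $\int\psi_j^2U_j\dmu\leq2c_j$, so $D_K$ is a nonempty
bounded subset of the Hilbert space $\bigoplus_jL^2(U_j\dmu)$. It is convex,
because the geometric mean is concave and the square is convex. It is closed,
by passage to a.e.\ convergent subsequences and Fatou's lemma. The sets $D_K$
are therefore weakly compact. They are nested, so they have a common point
$(\psi_j)$, and we take $\phi_j=\psi_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
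Write $C_j=C_{p_j}(\cy_j)$ and $\cg_j=\{|T_jf|^{p_j}: C_j\|f\|_{\cy_j}=1\}$. An
element $g_j$ of the convex hull of $\cg_j$ is a finite sum
$\sum_k|T_jf_k|^{p_j}$ with $\sum_k(C_j\|f_k\|_{\cy_j})^{p_j}=1$. By
$p_j$-convexity, $F_j=(\sum_k|f_k|^{p_j})^{1/p_j}$ has norm at most $1$. For
nonnegative $(\lambda_k)$ in the unit ball of $\ell^{p_j'}$, positivity gives
\[
\sum_k\lambda_k|T_jf_k|\leq T_j\Big(\sum_k\lambda_k|f_k|\Big)\leq T_jF_j
\qquad\text{a.e.}
\]
Taking the supremum over rational $(\lambda_k)$ yields $g_j\leq(T_jF_j)^{p_j}$
a.e. Hence $\int\prod_jg_j^{\theta_j}\dmu\leq B$ by \eqref{hyp}, and
Theorem~\ref{basic} gives \eqref{link} and \eqref{conc_pos}.
\end{proof}

\begin{remark}\label{small_p}
Exponents $0<p_j<1$ may also be allowed, for any normed lattice $\cy_j$ and with
$C_j=1$. Indeed, a convex combination $g_j=\sum_kb_k|T_jf_k|^{p_j}$ with
$\|f_k\|_{\cy_j}=1$ is at most $(T_jF_j)^{p_j}$ for $F_j=\sum_kb_k|f_k|$, by
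Jensen's inequality, and $\|F_j\|_{\cy_j}\leq1$. This covers the full range of
exponents in \cite[Theorem 1.3]{CHV2}.
\end{remark}

\section{General linear operators and Rademacher-type}\label{sec:general}

The only probabilistic input is the following half of Khintchine's inequality.
We include the standard proof in order to display the constant.

\begin{lem}[Khintchine]\label{khintchine}
For $0<\gamma\leq2$ and every finite sequence $(a_k)$ of complex numbers,
\[
\Big(\sum_k|a_k|^2\Big)^{\gamma/2}\leq3\,\be\Big|\sum_k\epsilon_ka_k\Big|^\gamma .
\]
\end{lem}

\begin{proof}
Let $W=|\sum_k\epsilon_ka_k|$ and normalise so that $\be W^2=\sum_k|a_k|^2=1$.
Then $\be W^4=1+4\sum_{k<l}(\operatorname{Re}a_k\overline{a_l})^2\leq3$. With
$s=2/(4-\gamma)\in(1/2,1]$, H\"older's inequality gives
$1\leq(\be W^\gamma)^s\,3^{1-s}$, so $\be W^\gamma\geq1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
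Rescale $\mu$ so that $3^dB=1$, and write $R_j=R_{r_j}(\cy_j)$ and
$\gamma_j=p_j\theta_j$. We shall apply Proposition~\ref{maximal} with
\[
\cg_j=\{|T_jf|^2: R_j\|f\|_{\cy_j}=1\},\qquad
\alpha_j=\gamma_j/2,\qquad \rho_j=r_j/2,\qquad K=2 .
\]

\emph{The hypothesis \eqref{growth}.} If $\beta$ is finitely supported, absorbing
the coefficients into the vectors gives finite sequences $(f_{jk})_k$ in $\cy_j$
with
\[
U_j=\sum_k|T_jf_{jk}|^2,\qquad c_j=\sum_k\big(R_j\|f_{jk}\|_{\cy_j}\big)^{r_j}.
\]
Let $Z_j=\sum_k\epsilon_{jk}f_{jk}$, with all the signs independent. We use in
turn Lemma~\ref{khintchine} with independence, then \eqref{hyp} with
independence, and then Jensen's inequality (as $\gamma_j\leq r_j$) with the
definition of type:
\[
I(\beta)\leq3^d\,\be\int_X\prod_{j=1}^d|T_jZ_j|^{\gamma_j}\dmu
\leq\prod_{j=1}^d\be\|Z_j\|_{\cy_j}^{\gamma_j}
\leq\prod_{j=1}^dc_j^{\theta_jp_j/r_j}.
\]
Since $p_j\leq r_j$, this is at most $\prod_j(1+c_j)^{\theta_j}\leq1+c(\beta)$.

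\emph{The weights.} Let $U_j$ and $\nu$ now be given by
Proposition~\ref{maximal}, so that $\nu(X)\leq d+2$, and define
\[
\phi_j=U_j^{-p_j/2}\prod_{i=1}^dU_i^{p_i\theta_i/2}.
\]
Then $\prod_j\phi_j^{\theta_j}=1$ a.e. Fix $j$ and $f\in\cy_j$ with
$R_j\|f\|_{\cy_j}=1$, and put $h=|T_jf|/U_j^{1/2}$. As
\[
\int_X|T_jf|^{p_j}\phi_j\dmu=\int_Xh^{p_j}\dnu,
\]
it suffices by homogeneity to bound the last integral by $\kappa_j$.

If $p_j=r_j=2$, this is \eqref{key0} with $g=|T_jf|^2$.

If $p_j<r_j$, let $\lambda>0$ and take $g=|T_jf|^2$ and $t=\lambda^{-2}$ in
\eqref{key}. The integrand is nonnegative, and on $\{h>\lambda\}$ it is at least
$2^{\alpha_j}-1\geq\alpha_j/2=p_j\theta_j/4$. Hence
\begin{equation}\label{weak}
\nu(h>\lambda)\leq\frac{8}{p_j}\,\lambda^{-r_j},
\end{equation}
and so
\[
\int_Xh^{p_j}\dnu
\leq\nu(X)+\int_1^\infty p_j\lambda^{p_j-1}\,\nu(h>\lambda)\,\mathrm{d}\lambda
\leq d+2+\frac{8}{r_j-p_j}.\qedhere
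\]
\end{proof}

\begin{remark}[The endpoint]
The Appendix of \cite{CHV2} shows that the strong-type conclusion can fail when
$p_j=r_j<2$. Our derivation of \eqref{weak}, however, used only
$0<p_j\leq r_j\leq2$. In this whole range, then, \eqref{hyp} yields functions
$S_j=U_j^{1/2}$, positive and finite a.e., such that the measure
$\mathrm{d}\nu=(3^dB)^{-1}\prod_iS_i^{p_i\theta_i}\dmu$ has mass at most $d+2$ and
\[
\nu\big(|T_jf|>\lambda S_j\big)\leq\frac{8}{p_j}
\Big(\frac{R_{r_j}(\cy_j)\|f\|_{\cy_j}}{\lambda}\Big)^{r_j}
\qquad\text{for all $j$, all $f\in\cy_j$ and all $\lambda>0$.}
\]
This is a multilinear counterpart of the weak-type factorisation in \cite{Pis86}.
\end{remark}

\section{Multilinear duality and Maurey factorisation}\label{sec:lq}

For completeness we recall how \cite[Section 5]{CHV2} passes from $L^1$ to $L^q$.
Nothing in this section is new. We write $q'=q/(q-1)$, with $\infty'=1$.

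\begin{cor}[{\cite[Theorems 5.1 and 5.2]{CHV2}}]
In Theorem~\ref{positive} or Theorem~\ref{general}, replace the left-hand side
of \eqref{hyp} by $\|\prod_j|T_jf_j|^{p_j\theta_j}\|_{L^q(\mu)}$.
\begin{enumerate}
\item[{\bf (a)}] If $1<q\leq\infty$, then for each $G\geq0$ with $\|G\|_{q'}=1$
the conclusion holds with $\prod_j\phi_j^{\theta_j}\geq G$ in place of
\eqref{link}.
\item[{\bf (b)}] If $0<q<1$, the conclusion holds with
$\int_X(\prod_j\phi_j^{\theta_j})^{q'}\dmu=1$ in place of \eqref{link}. In
\eqref{conc_gen}, the factor $3^d\kappa_j$ is then replaced by one depending
only on $d$, $p_j$, $r_j$ and $q$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), H\"older's inequality gives \eqref{hyp} for the $\sigma$-finite measure
$G\dmu$, for which the operators are still saturating. Apply the relevant
theorem and multiply the weights by $G$.

For (b), divide each $T_j$ by $B^{1/p_j}$ to arrange that $B=1$. Adjoin the map
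$T_{d+1}$ sending a scalar to the corresponding constant function, with
$p_{d+1}=1$. The scalar field is $1$-convex and of type $2$, both with
constant $1$. The $q$th power of the hypothesis gives \eqref{hyp} for these
$d+1$ operators, with $q\theta_1,\dots,q\theta_d,1-q$ in the role of the
$\theta_j$. The resulting weights satisfy
\[
0<m:=\int_X\Big(\prod_{j=1}^d\phi_j^{\theta_j}\Big)^{q'}\dmu
\leq\int_X\phi_{d+1}\dmu\leq M,
\]
where $M=1$ in the positive case and $M=3^{d+1}(d+11)$ in the general case.
Multiply $\phi_1,\dots,\phi_d$ by $m^{(1-q)/q}$, which is at most $M^{(1-q)/q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} E. Bishop and R. R. Phelps,
\emph{A proof that every Banach space is subreflexive},
Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{CHV1} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson,
\emph{Multilinear duality and factorisation for Brascamp--Lieb-type inequalities},
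J. Eur. Math. Soc. \textbf{25} (2023), 2057--2125.

\bibitem{CHV2} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson,
\emph{Disentanglement, multilinear duality and factorisation for nonpositive
operators}, Anal. PDE \textbf{16} (2023), 511--543; arXiv:2003.03326.

\bibitem{CHV3} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson,
\emph{A variational proof of a disentanglement theorem for multilinear norm
inequalities}, arXiv:2106.16217.

\bibitem{Ek} I. Ekeland, \emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Gil} T. A. Gillespie, \emph{Factorization in Banach function spaces},
Indag. Math. \textbf{43} (1981), 287--300.

\bibitem{Mau} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs
lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{Nik} E. M. Nikishin, \emph{Resonance theorems and superlinear operators},
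Russian Math. Surveys \textbf{25} (1970), no.~6, 125--187.

\bibitem{Pis74} G. Pisier, \emph{``Type'' des espaces norm\'es},
S\'eminaire Maurey--Schwartz 1973--1974, Expos\'e 3.

\bibitem{Pis86} G. Pisier, \emph{Factorization of operators through $L_{p\infty}$
or $L_{p1}$ and non-commutative generalizations},
Math. Ann. \textbf{276} (1986), 105--136.

\end{thebibliography}

\end{document}
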